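# A short proof of the 8/5 bound for a branched transport model of type-I superconductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cosenza, Goldman and Otto studied a branched transport energy with an $H^{-1/2}$ boundary term. They proved that the boundary measure of a minimizer cannot be locally upper Ahlfors regular with an exponent above $8/5$. We give a short proof based on two explicit variations: reweighting trajectories with both signs, and slowing a bundle of trajectories by a factor of two. The only external input is the superposition principle. The same proof shows, with no regularity hypothesis, that the boundary measure is concentrated on a set of Hausdorff dimension at most $8/5$.

## 1. Introduction

### The problem

For a positive measure $\nu$ and a signed measure $\sigma$ on $\mathbb R^2$, write

$$
p(\nu)=\sum_x\sqrt{\nu(\{x\})},\qquad D(\sigma)=\iint\frac{d\sigma(x)\,d\sigma(y)}{|x-y|}.
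$$

The *perimeter* $p$ is monotone, subadditive and translation invariant.

A *flow* $(\nu,w)$ consists of a weakly continuous curve $(\nu_t)_{t\ge0}$ of probability measures on $\mathbb R^2$ and a velocity field $w\in L^2(\nu_t\,dt)$. The measures have finite second moments, are purely atomic for a.e. $t$, and satisfy

$$
\partial_t\nu+\operatorname{div}(w\nu)=0
$$

in distributions on $(0,\infty)\times\mathbb R^2$. The energy of a flow is

$$
\mathcal E(\nu,w)=\int_0^\infty\big(p(\nu_t)-1\big)\,dt+\int_0^\infty\!\!\int|w_t|^2\,d\nu_t\,dt+D(\nu_0).
$$

The infimum of $\mathcal E$ is finite. To see this, at time $3^{-k}$ place equal masses at the centres of the $4^k$ dyadic subsquares of a unit square, move them linearly between these times, and stop at time $1$. Stage $k$ costs $O((2/3)^k+(3/4)^k)$, and $\nu_0$ is Lebesgue measure on the square.

Throughout the paper, $(\mu,v)$ is a **compactly supported minimizer**. This means that it minimizes $\mathcal E$, all $\mu_t$ are supported in one ball, and there is $L$ such that $\mu_t=\delta_0$ for $t\ge L$.

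This is the setting of [CGO], where such minimizers are shown to exist. There the energy is first minimized over $w$, and the barycentre of $\nu_0$ is fixed at the origin. By translation invariance this constraint does not change the infimum. So each minimizer in [CGO], with its optimal velocity, is a minimizer in our sense.

### Known results

Energies of this type describe flux patterns in type-I superconductors [CGOS]. Conti, Otto and Serfaty conjectured that the boundary measure has dimension $8/5$; see [DGR].

For the periodic model, De Philippis, Goldman and Ruffini [DGR] reduced the conjecture to a local energy bound and proved that the dimension is at least $3/2$. Cosenza, Goldman and Koser [CGK] proved the analogous conjecture with one horizontal variable, assuming Ahlfors regularity. For the present model, the best upper bound we know of is the main theorem of [CGO].

**Theorem 1** (Cosenza–Goldman–Otto). *Suppose $\mu_0(B(x_0,r_0/2))>0$, and let $\lambda$ be the restriction of $\mu_0$ to $B(x_0,r_0)$. Suppose that, for some $\alpha>1$ and $M,r_*>0$,*

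$$
\lambda(B(x,r))\le Mr^\alpha\qquad\text{for all }x\in\operatorname{supp}\lambda,\ 0<r\le r_*.
$$

*Then $\alpha\le 8/5$.*

To our knowledge the proof in [CGO] is the only one. It shrinks a subtree towards its barycentre, which changes $D(\mu_0)$ by a term involving the potential of all of $\mu_0$. That proof needs:

- the no-loop and locally polygonal structure of minimizers, from [CGOS];
- a Lagrangian reformulation and equipartition of energy, from [DGR], with a refinement of the latter;
- an Euler–Lagrange equation for the landscape function, and the resulting bounds on the supports of subtrees;
- a first-moment estimate for polygonal flows;
- a local Schauder estimate for the potential.

### What is new

We give a proof that assumes none of these results. The only structural fact it needs is that trajectories do not split, and we derive this in a few lines. The proof also allows the ball to be replaced by any Borel set.

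**Theorem 2.** *Let $Z\subset\mathbb R^2$ be a Borel set with $\mu_0(Z)>0$, and put*

$$
\omega(r)=\sup_{x\in\mathbb R^2}\mu_0(Z\cap B(x,r)).
$$

*Then $\limsup_{r\to0}r^{-8/5}\omega(r)>0$.*

Theorem 1 follows by taking $Z=B(x_0,r_0)$. A ball of radius $r$ with positive $\lambda$-measure lies in a ball of radius $2r$ centred on $\operatorname{supp}\lambda$. Hence $\omega(r)\le M(2r)^\alpha$ for small $r$, which forces $\alpha\le8/5$.

Since $Z$ is arbitrary, we also obtain the conjectured upper bound for this model without any regularity assumption. This appears to be new.

**Corollary 3.** *The measure $\mu_0$ is concentrated on a set of $\sigma$-finite $\mathcal H^{8/5}$ measure. In particular, it has Hausdorff dimension at most $8/5$ and is singular with respect to Lebesgue measure.*

We do not address the conjectured lower bound.

The main idea is to vary the masses of the trajectories in two opposite directions and add the resulting inequalities. All linear terms cancel, including the kinetic term and the potential of $\mu_0$. Strict concavity of the square root then bounds the perimeter of a bundle of trajectories in terms of its own boundary energy.

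Several ingredients have precedents. First-order variations of mass underlie the landscape function [S], [CGO, §3.3]; here we use the second-order term. Excluding loops by concavity is classical [BCM], [CGOS]. Separating the motion of the barycentre and rescaling time are used in [G], [DGR], [CGO]. The elementary potential bound in Step 2 below also appears in [CGO, §4.1].

## 2. Trajectories

We use the following standard theorem.

**Superposition principle** [AGS, Theorem 8.2.1]. *Let $(\mu_t)_{0\le t\le L}$ be a weakly continuous curve of probability measures on $\mathbb R^d$ that solves the continuity equation with a Borel velocity $v\in L^2(\mu_t\,dt)$. Then there is a random absolutely continuous path $X$ such that $X_t$ has law $\mu_t$ for every $t$ and, almost surely, $\dot X_t=v_t(X_t)$ for a.e. $t$.*

Fix such a path for our minimizer. For $t>L$ the continuity equation forces $v=0$ almost everywhere, and we set $X_t=0$. The kinetic energy of $(\mu,v)$ is then $\mathbb E\int_0^\infty|\dot X_t|^2dt$.

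There are two elementary ways to produce other solutions of the continuity equation.

**Changing weights.** For a random variable $f$ with $|f|\le1$, define the signed measures

$$
\mu_t^f(V)=\mathbb E\big[f\,\mathbf 1_{\{X_t\in V\}}\big].
$$

They are weakly continuous in $t$, have total mass $\mathbb Ef$, and satisfy $|\mu_t^f|\le\mu_t$. For $\phi\in C_c^\infty((0,\infty)\times\mathbb R^2)$ and $s\ge0$, the chain rule gives

$$
\int_s^\infty\!\!\int(\partial_t\phi+v\cdot\nabla\phi)\,d\mu_t^f\,dt=-\int\phi(s,\cdot)\,d\mu_s^f. \tag{1}
$$

Taking $s=0$ shows that $\mu^f$ solves the continuity equation with velocity $v$. When $f=\mathbf 1_S$ we write $\mu^S$.

**Changing paths.** Let $\widetilde X$ be any random absolutely continuous path with $\mathbb E\int|\partial_t\widetilde X_t|^2dt<\infty$. By the chain rule, its laws solve the continuity equation with velocity $w_t(x)=\mathbb E[\partial_t\widetilde X_t\mid\widetilde X_t=x]$. By Jensen's inequality, their kinetic energy is at most $\mathbb E\int|\partial_t\widetilde X_t|^2dt$.

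A **cluster at time $t>0$** is an event $\{X_t=x\}$ of positive probability. Relations between events are understood up to null sets. In particular, two events *meet* if their intersection has positive probability. Whenever $\mu_t$ is purely atomic, the clusters at time $t$ form a countable partition of the probability space.

## 3. Two variations

**Lemma 4** (Reweighting). *Let $(\sigma_t)_{t\ge0}$ be a weakly continuous signed solution of $\partial_t\sigma+\operatorname{div}(v\sigma)=0$, with $\sigma_t(\mathbb R^2)=0$ and $|\sigma_t|\le\mu_t$. At each atom $x$ of $\mu_t$ put $\theta_t(x)=\sigma_t(\{x\})/\mu_t(\{x\})$. Then*

$$
\int_0^\infty\sum_x\sqrt{\mu_t(\{x\})}\;\theta_t(x)^2\,dt\le 8D(\sigma_0).
$$

*Proof.* Call the left side $Q$. Both $(\mu+\sigma,v)$ and $(\mu-\sigma,v)$ are flows, and their kinetic energies add up to twice that of $(\mu,v)$. Since $|\sigma_0|\le\mu_0$, the integrals defining $D$ converge absolutely, and

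$$
D(\mu_0+\sigma_0)+D(\mu_0-\sigma_0)=2D(\mu_0)+2D(\sigma_0).
$$

For the perimeters we use $\sqrt{1+\theta}+\sqrt{1-\theta}\le2-\theta^2/4$, valid for $|\theta|\le1$. Minimality gives

$$
0\le\mathcal E(\mu+\sigma,v)+\mathcal E(\mu-\sigma,v)-2\mathcal E(\mu,v)\le-\tfrac14Q+2D(\sigma_0).\qquad\square
$$

The special case $\sigma_0=0$ shows that clusters never split.

**Lemma 5** (No splitting). *If clusters $C=\{X_s=y\}$ and $A=\{X_T=a\}$ meet and $s\le T$, then $C\subset A$.*

*Proof.* Let $q=\mathbb P(A\mid C)>0$ and $f=\mathbf 1_C(\mathbf 1_A-q)$. Then $\mu_s^f=(\mathbb Ef)\,\delta_y=0$. Set $\sigma_t=0$ for $t\le s$ and $\sigma_t=\mu_t^f$ for $t\ge s$. By (1), Lemma 4 applies to $\sigma$.

Since $\sigma_0=0$ and $\mu_t$ is purely atomic for a.e. $t$, we get $\sigma_t=0$ for a.e. $t$. By continuity this holds for every $t$. Therefore

$$
0=\sigma_T(\{a\})=q(1-q)\,\mathbb P(C),
$$

and $q=1$. $\square$

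The second variation leaves $\mu_0$ unchanged and bounds the perimeter from below.

**Lemma 6** (Slowing down). *Let $S$ be an event of probability $m>0$ contained in a cluster at time $T$. Put*

$$
b_t=\mathbb E[X_t\mid S],\qquad P=\int_0^Tp(\mu_t^S)\,dt.
$$

*Then*

$$
\sqrt m\int|x-b_0|^2\,d\mu_0^S(x)\le4P^2.
$$

*Proof.* Let $Y_t=\mathbf 1_S(X_t-b_t)$. For a.e. $t>T$, Lemma 5 places $S$ inside a single cluster at time $t$, so $Y_t=0$ almost surely. By continuity of paths, almost surely $Y_t=0$ for all $t\ge T$. Put $K=\mathbb E\int_0^T|\dot Y_t|^2dt$, and define

$$
\widetilde X_t=\begin{cases}b_t+Y_{t/2}&\text{on }S,\\ X_t&\text{off }S.\end{cases}
$$

Then $\widetilde X_t=X_t$ for $t=0$ and for $t\ge2T$.

The law of $\widetilde X_t$ is the sum of $\mu_t-\mu_t^S$ and a translate of $\mu_{t/2}^S$. It has bounded support and is purely atomic for a.e. $t$. Its perimeter is at most $p(\mu_t)+p(\mu_{t/2}^S)$. Integrating over $(0,2T)$, we see that the perimeter term of $\mathcal E$ increases by at most $2P$.

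Since $\mathbb E\dot Y_t=0$ for a.e. $t$,

$$
\mathbb E\Big[\mathbf 1_S\!\int_0^\infty|\dot X_t|^2dt\Big]=m\!\int_0^\infty|\dot b_t|^2dt+K.
$$

The same identity holds for $\widetilde X$ with $K/2$ in place of $K$. So the kinetic energy decreases by at least $K/2$, and minimality gives $K\le4P$.

By Cauchy–Schwarz and $Y_T=0$,

$$
\int|x-b_0|^2\,d\mu_0^S=\mathbb E|Y_0|^2\le TK\le4TP.
$$

Finally, $p(\mu_t^S)\ge\sqrt m$ for a.e. $t$, so $T\sqrt m\le P$. $\square$

## 4. Proof of Theorem 2

Suppose, for a contradiction, that $\omega(r)=o(r^{8/5})$ as $r\to0$. Put

$$
G=\{X_0\in Z\},\qquad \delta=\tfrac12\mathbb P(G)>0.
$$

We choose a small bundle of trajectories in $G$ and compare the bounds on its perimeter given by Lemmas 4 and 6.

**Step 1: choosing the bundle.** Call a cluster $C$ *poor* if $\mathbb P(G\mid C)<\delta$. We discard the poor clusters as in the proof of the dyadic maximal inequality.

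Among countable unions of poor clusters, take one, $U$, of maximal probability; the union of a maximizing sequence will do. Then $U$ contains every poor cluster. By Lemma 5, a finite union of poor clusters is a disjoint union of poor clusters, so its intersection with $G$ has probability at most $\delta$. Passing to the limit gives $\mathbb P(G\cap U)\le\delta$. Hence $\mathbb P(G\setminus U)\ge\delta$.

Let $T>0$ be a time at which $\mu_T$ is purely atomic. By averaging, some cluster $A$ at time $T$ satisfies $\mathbb P(G\setminus U\mid A)\ge\delta$. Set

$$
H=A\cap G,\qquad S=H\setminus U,\qquad h=\mathbb P(H),\qquad m=\mathbb P(S).
$$

Then $0<m\le h\le m/\delta$. Since $X_T$ is constant on $A$, for every $r>0$ we have

$$
h\le\omega(r)+\mathbb P(|X_T-X_0|\ge r).
$$

Letting $T\to0$ and then $r\to0$ shows that $h\to0$ as $T\to0$.

Fix $\varepsilon>0$ and define $\rho>0$ by

$$
m=2\varepsilon\rho^{8/5}. \tag{2}
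$$

Then $\rho\to0$ as $T\to0$. We can therefore fix $T$ so small that

$$
h\le\delta/2,\qquad D(\mu_0)\le1/\rho,\qquad \omega(r)\le\varepsilon r^{8/5}\quad\text{for }0<r\le\rho. \tag{3}
$$

Let $P=\int_0^Tp(\mu_t^S)\,dt$. Note that $\mu_0^S$ and $\mu_0^H$ give mass at most $\omega(r)$ to every ball of radius $r$.

**Step 2: the upper bound on $P$.** Apply Lemma 4 to $\sigma=\mu^H-h\mu$, which is $\mu^f$ for $f=\mathbf 1_H-h$.

Let $0<t<T$ and let $y$ be an atom of $\mu_t^S$. The cluster $C=\{X_t=y\}$ meets $S$. So it is not poor, and it is contained in $A$ by Lemma 5. Consequently

$$
\theta_t(y)=\mathbb P(H\mid C)-h=\mathbb P(G\mid C)-h\ge\delta/2.
$$

Since $\mu_t^S\le\mu_t$, Lemma 4 yields

$$
\frac{\delta^2}{4}P\le8D(\mu_0^H-h\mu_0)\le8\big(D(\mu_0^H)+h^2D(\mu_0)\big), \tag{4}
$$

where we dropped the negative cross term. By (2) and (3), for every $x$,

$$
\int\frac{d\mu_0^H(y)}{|x-y|}
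=\int_0^\infty\frac{\mu_0^H(B(x,r))}{r^2}\,dr
\le\int_0^\rho\varepsilon r^{-2/5}\,dr+\frac h\rho
=\frac{5m}{6\rho}+\frac h\rho
\le\frac{2h}\rho .
$$

Thus $D(\mu_0^H)\le2h^2/\rho$. Inserting this in (4), with $D(\mu_0)\le 1/\rho$ and $h\le m/\delta$, gives

$$
P\le96\,\delta^{-4}\,\frac{m^2}{\rho}. \tag{5}
$$

**Step 3: the lower bound on $P$.** By (2) and (3), every ball of radius $\rho$ has $\mu_0^S$-mass at most $m/2$. Hence $\int|x-b_0|^2d\mu_0^S\ge m\rho^2/2$. Lemma 6 gives $8P^2\ge m^{3/2}\rho^2$, so

$$
P\ge\tfrac13\,m^{3/4}\rho. \tag{6}
$$

Combining (5), (6) and (2), we obtain

$$
\frac{\delta^4}{288}\le\frac{m^{5/4}}{\rho^2}=(2\varepsilon)^{5/4}.
$$

Here $\varepsilon>0$ is arbitrary and $\delta$ does not depend on it, which is a contradiction. This proves Theorem 2, and hence Theorem 1. $\square$

## 5. Proof of Corollary 3

This section is not needed for Theorem 1. Let $N$ be the Borel set of points $x$ at which

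$$
2^{8k/5}\mu_0(B(x,2^{-k}))\to0\qquad\text{as }k\to\infty.
$$

Suppose $\mu_0(N)>0$. By Egorov's theorem, the convergence is uniform on a Borel set $Z\subset N$ of positive measure. A small ball of radius $r$ that intersects $Z$ lies in a ball centred in $Z$ with dyadic radius at most $4r$. So $\omega(r)=o(r^{8/5})$, contradicting Theorem 2. Hence $\mu_0(N)=0$.

The complement of $N$ is contained in the union of the sets

$$
F_j=\Big\{x:\ \limsup_{r\to0}r^{-8/5}\mu_0(B(x,r))>1/j\Big\},\qquad j\ge1.
$$

Fix $j$ and $\eta>0$. Each $x\in F_j$ is the centre of a ball of radius $r<\eta$ with $r^{8/5}<j\,\mu_0(B(x,r))$. By the $5r$-covering lemma, there is a countable disjoint family of these balls, with radii $r_i$, whose fivefold enlargements cover $F_j$. Disjointness gives $\sum_i r_i^{8/5}\le j$. Letting $\eta\to0$, we conclude that $\mathcal H^{8/5}(F_j)<\infty$. $\square$
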